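\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Claim}{Claim}[section]
\newtheorem{Lemma}[Claim]{Lemma}
\newtheorem{Theorem}[Claim]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\kin}{k_{\rm in}}
\newcommand{\kout}{k_{\rm out}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\cal A}}

\title{Routing Thick Homotopic Wires in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deforming $n$ disjoint paths in the plane into disjoint wires of given Euclidean widths, without passing over a terminal. We decide whether this is possible in optimal $O(k\log k)$ time, where $k$ is the input size. We find the shortest such wires within the same bound in expectation, when $k$ also counts the output. The best previous routing algorithm takes $O(n^3+nk)$ time.
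\end{abstract}

\section{Introduction}

A wiring sketch fixes how each wire winds among the terminals and leaves its exact shape open. For wires without thickness, the shortest realization of a sketch is well understood. Hershberger and Snoeyink~\cite{HS} find it in $O(nk)$ time, for $n$ wires of complexity $k$. Efrat, Kobourov and Lubiw~\cite{EKL} showed how to profit from the disjointness of the wires: they cut the wires into monotone pieces, group these into $O(n)$ bundles, and let routed bundles shield the others. Later versions of their work, and that of Bespamyatnikh~\cite{Bes}, run in near-linear time.

The application behind these algorithms is {\em continuous homotopic routing}, in which the wires have thickness. Cole and Siegel~\cite{CS} and Leiserson and Maley~\cite{LM} introduced it for VLSI layout. For polygonal norms, Maley developed a full theory~\cite{Mbook} and an optimal routability test~\cite{M96}. Progress in the Euclidean norm has been slower. Gao {\em et al.}~\cite{Gao} route wires of equal width in $O(kn^2\log(kn))$ time. Duncan {\em et al.}~\cite{DEKW} allow different widths and solve the {\em fat edge drawing} problem, which asks for the largest factor by which all widths can be scaled, in $O(n^3+nk)$ time. We know of no earlier subquadratic algorithm even for testing Euclidean routability. Here we give near-linear algorithms for all three problems.

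A {\em sketch} consists of $n\ge2$ disjoint simple polygonal paths $\pi_1,\dots,\pi_n$ and positive {\em half-widths} $h_1,\dots,h_n$. A path may be a single point, which models a round obstacle. The endpoints of the paths form the set $T$ of {\em terminals}. Homotopies of paths fix the endpoints and otherwise avoid $T$. A {\em routing} consists of paths $\sigma_i$ homotopic to $\pi_i$ whose {\em bodies}, the open $h_i$-neighborhoods of the $\sigma_i$, are disjoint and simply connected.

Let $c_i$ be the boundary of a very thin neighborhood of $\pi_i$. A {\em cut} is a segment $pq$ that joins two terminals and contains no other. Its {\em flow} is $\sum_i h_im_i$, where $m_i$ is the least number of times that a closed curve homotopic to $c_i$ in $\R^2\setminus T$ crosses $pq$. The cut is {\em safe} if its flow is at most $|pq|$. We use the following structure theorem, due to Gao {\em et al.}~\cite{Gao} for equal widths and to Duncan {\em et al.}~\cite{DEKW} for arbitrary widths; see also~\cite{Mbook}.

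\begin{Theorem}[\cite{Gao,DEKW}]\label{thm:known}
A sketch has a routing if and only if every cut is safe. In that case it has a routing $\Sigma$ in which each wire is at least as short as in any other routing, and which has the following form.
\begin{enumerate}
\item[(a)] Each $\sigma_i$ is a $C^1$ chain of finitely many segments and circular arcs centered at terminals. Its body is tiled by rectangles along the segments, annular sectors along the arcs, and a half-disc at each end.
\item[(b)] If $z$ lies in a sector or half-disc centered at $p$, then the segment $pz$, called the {\em strut} of $z$, is covered by closed sectors and half-discs centered at $p$.
\end{enumerate}
\end{Theorem}

Let $\kin$ be the number of vertices of the sketch, and $\kout$ the number of segments and arcs of $\Sigma$. We work on a real RAM that can solve equations of constant degree.

\begin{Theorem}\label{thm:main}
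\begin{enumerate}
\item Whether a sketch has a routing can be decided deterministically in $O(\kin\log\kin)$ time.
\item If it has one, $\Sigma$ can be computed in $O(\kin\log\kin+\kout\log n)$ expected time.
\item If the coordinates and half-widths are integers of absolute value at most $U$, then the largest $\theta$ for which the half-widths $\theta h_i$ admit a routing can be computed exactly in $O(\kin\log\kin+n\log n\log(\kin U))$ time.
\end{enumerate}
\end{Theorem}

With $k=\kin+\kout$, the first two bounds are $O(k\log k)$. The first is optimal for algebraic computation trees, since testing whether $n$ numbers are pairwise at least $1$ apart is a special case and takes $\Omega(n\log n)$ time~\cite{BO}. Parts 1 and 3 do not depend on $\kout$, which can be of order $n\kin$.

There can be quadratically many cuts, in quadratically many directions, so we cannot examine them one direction at a time. Nor can we use the monotone pieces of the thin shortest paths, because thickness forces new turns. Our starting point is that {\em the leftward and rightward turns of the thick Euclidean wires are determined by a one-dimensional problem}, in which only horizontal spacing counts. Once these turns are known, the wires fall into $O(n)$ monotone bundles that can be stacked from the bottom up. A single wavefront then checks all directions at once. Fig.~\ref{fig:main} lists the steps, and Sections 2--5 treat them in order.

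\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.85\textwidth}
{\bf Thick Routing}\\
1. push the wires apart horizontally to find where they turn\\
2. group the monotone pieces into $O(n)$ ordered bundles\\
3. stack the bundles as low as possible, and reject if one does not fit\\
4. pull each bundle taut between its floor and its ceiling, and unbundle
\end{minipage}}
\caption{Outline of the algorithm.}\label{fig:main}
\end{figure}

Several tools are borrowed. The plan of cutting, bundling and shielding is that of~\cite{EKL}. Step 1 starts with the rectification of Cabello {\em et al.}~\cite{CLMS}, and its sweep is in the spirit of the scanning algorithms for polygonal norms~\cite{CS,LM,M96}. Step 3 maintains a wavefront much as in Fortune's algorithm~\cite{For}.

It is convenient to replace each wire by closed curves. A {\em layout} assigns to each $i$ and each $t\in(0,h_i)$ a simple closed curve homotopic to $c_i$, called a {\em leaf}. The leaves are disjoint, and those of one wire fill an annulus, its {\em band}, from the inside out. Sets of leaves, or of their crossings with a segment, are measured by $dt$. A {\em strand} is a stretch of a band taken across its whole width. The curves at distance $t$ from $\sigma_i$ form a layout, which we also call $\Sigma$. Distance is $1$-Lipschitz and the bodies are disjoint, so the crossings of $\Sigma$ with a segment have measure at most its length.

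We rotate the axes by an infinitesimal angle, which ensures the following.
\begin{enumerate}
\item[(G1)] The vertices of the sketch have distinct heights. For terminals $p\ne q$, the difference $x_p-x_q$ is none of the finitely many signed sums of half-widths that can arise below.
\item[(G2)] A leaf of $\Sigma$ has vertical tangents only in the interiors of its arcs.
\end{enumerate}
Every test that we make is the sign of an algebraic function of the angle of constant degree. So the rotation can be simulated with constant overhead.

\section{Pushing to Divide Wires into Monotone Pieces}

Draw a left and a right horizontal {\em ray} from every terminal. A layout is {\em reduced} if no leaf has two consecutive crossings with the same ray. We reach a reduced layout by removing innermost bigons between the curves $c_i$ and the rays. Its leaves can be taken $y$-monotone, except for {\em cups}, which turn just below a terminal, and {\em caps}, which turn just above one. For a terminal $r$, let $a_r$ be the measure of the crossings with its left ray, and let $u_r$ and $v_r$ be the measures of its cups and its caps.

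We redraw this layout with a horizontal line that sweeps upward. Index the crossings with the line from left to right by cumulative measure $a$, and let $X(a)$ be the abscissa of crossing $a$. Between terminals, leaves run vertically. At a terminal $r$ we do the following.
\begin{enumerate}
\item Insert the indices $(a_r-u_r,a_r+u_r)$ for the cups, shifting the larger ones up. Write $d=a-a_r$, and give the new crossings $X=x_r+d$.
\item Set $X\leftarrow\max(X,x_r+d)$ where $d>0$, and $X\leftarrow\min(X,x_r+d)$ where $d<0$.
\item Close the caps, deleting the indices with $|d|<v_r$ and shifting the larger ones down.
\end{enumerate}
The pushes of step 2 and the cups are drawn as horizontal segments at distinct heights just below $r$. The caps are drawn just above $r$. The result is a reduced layout $\A$.

The function $X(a)-a$ remains nondecreasing and piecewise constant. Hence the new or pushed leaves with $d>0$ form an interval that starts at $d=0$. We call it the {\em right block} of $r$, and define the {\em left block} symmetrically. A leaf stays in its block until it is pushed again or capped.

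\begin{Claim}\label{cl:bar}
There are numbers $\rho_r^-,\rho_r^+\ge0$ such that the local maxima of $x$ on the leaves of $\A$ are the vertical segments through the points $(x_r+d,y_r)$ with $0<d<\rho_r^+$, and the local minima are those with $-\rho_r^-<d<0$.
\end{Claim}
\begin{proof}
Every vertical segment starts in a block. In a right block it is entered from the left. So it is an extreme exactly if the leaf goes left at its top, and it is then a maximum.

Suppose that the index of a later terminal $q$ falls inside the block. After step 1, $X-a$ is constant on each of the two parts and is no larger on the right part. By (G1) neither value equals $x_q-a_q$, so at least one part is pushed entirely. Thus the block remains an interval. It loses the leaves that go left from its left end, and those that go right from its right end. The former therefore form an initial interval. Left blocks are symmetric.
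\end{proof}

The segment from $(x_r-\rho_r^-,y_r)$ to $(x_r+\rho_r^+,y_r)$ is the {\em bar} of $r$, and its ends are its {\em tips}. The points where leaves cross bars are the {\em turning points} of $\A$. They divide the leaves into $x$-monotone {\em pieces}. If some bar has length zero, we reject the sketch.

\subsection{Correctness}

Assume that the sketch is routable. The turning points of $\Sigma$ are the points where its leaves have vertical tangents. By (G2) each is a strict extreme of $x$ and has a horizontal strut, which lies on a ray. All leaves that cross this strut turn there.

We argue in the universal cover of $\R^2\setminus T$, which is a topological plane. The lifted rays are disjoint, and each separates the cover.

\begin{Claim}\label{cl:once}
Let $z$ be a turning point of a lifted leaf of $\Sigma$, and let $R$ be the lifted ray that contains its strut. Then the leaf meets $R$ only at $z$.
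\end{Claim}
\begin{proof}
Otherwise the leaf has a subpath $\alpha$ from $z$ to a first return $z'\in R$. Choose a counterexample with the fewest turning points on $\alpha$, and suppose that $R$ is a right ray. If $z'$ lies on the strut of $z$, it is a turning point with the same ray, and we exchange the two names. So we may assume that $z'$ is to the right of $z$.

The path $\alpha$ and the segment $zz'$ bound a disc $D$ in the cover. Since $\alpha$ bends left at $z$, the minimum of $x$ on $D$ is attained at an interior point $m$ of $\alpha$. This is a turning point whose strut runs rightward into $D$. The strut ends at a terminal, so it must leave $D$. It is horizontal and $m\notin R$, so it misses $R$ and leaves through the interior of $\alpha$. This gives a counterexample at $m$ with fewer turning points.
\end{proof}

\begin{Lemma}\label{lem:same}
Each leaf has the same turning points, in the same order, in $\A$ and in $\Sigma$. Corresponding pieces leave their bars on the same sides, and every vertical line meets the pieces and bars in the same order in both layouts.
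\end{Lemma}
\begin{proof}
Call a lifted leaf {\em essential} for a lifted ray $R$ if it separates the two ends of $R$. Its {\em depth} is the measure of the essential leaves that separate it from the terminal end of $R$. Homotopic systems of disjoint simple curves are isotopic~\cite{FM}, so these notions are the same for both layouts. Both layouts have the following properties.
\begin{enumerate}
\item[(i)] An essential leaf meets $R$ only at distances from the terminal that are at least its depth. Indeed, the crossings with a segment of $R$ have measure at most its length.
\item[(ii)] If a leaf turns on $R$, it crosses $R$ once, at distance exactly its depth. It crosses once because $\A$ is reduced, or by Claim~\ref{cl:once}. The same holds for all the leaves between it and the terminal, and these have unit density.
\end{enumerate}

Let $z_1,z_2,\dots$ be the turning points of a lifted leaf in one layout, on the lifted rays $R_1,R_2,\dots$. These rays are disjoint, and each separates the two ends of the leaf. So in the other layout the leaf first meets them in the same order, at points $z'_1,z'_2,\dots$. By (i) and (ii), $x(z'_j)\ge x(z_j)$ at the maxima and $x(z'_j)\le x(z_j)$ at the minima. Hence the total variation of $x$ around the leaf is at least as large in the second layout as in the first.

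By symmetry the variations are equal. This forces $z'_j=z_j$ for all $j$, and it forces the second leaf to be monotone between these points. So the turning points agree. The direction in which each $R_j$ is crossed agrees too, and corresponding pieces are homotopic in $\R^2\setminus T$.

The complement of the bars includes into $\R^2\setminus T$ by a homotopy equivalence, and pieces meet bars only at their ends. So corresponding pieces pass every bar on the same side. This also fixes the order of any two pieces. At the left end of their common range one of them starts on a bar, and the other passes above or below that bar or starts at the same abscissa.
\end{proof}

Each half-disc of $\Sigma$ contains turning points. So in a routable sketch no bar has length zero, and our rejection was correct.

\subsection{Implementation and run-time analysis}

We first compute the numbers $a_r,u_r,v_r$, following~\cite{CLMS}. Cut the polygons $c_i$ into $y$-monotone chains. A plane sweep gives a linear order of the chains and terminals that agrees with their order on every horizontal line. Replace abscissae by ranks in this order. Each chain becomes a vertical segment, and we join consecutive chains by horizontal segments. This preserves the sequence of rays crossed by each curve.

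Now shortcut each curve separately. Drag the horizontal segment of a U-turn toward its two legs, until a leg is used up or the segment is about to hit a terminal. This takes one $O(\log n)$-time query~\cite{Cha}. Each drag either blocks a U-turn, or deletes a vertical segment and changes $O(1)$ U-turns. After $O(\kin)$ drags all U-turns are blocked, so the crossing sequences are reduced. The blocked U-turns give $u_r$ and $v_r$, and one more sweep gives $a_r$. All this takes $O(\kin\log\kin)$ time.

To construct $\A$, keep the blocks in a balanced tree. A terminal creates at most two blocks, trims $O(1)$ others, and destroys the remaining ones that it touches. So the sweep takes $O(n\log n)$ time. It yields the bars and $O(n)$ families of horizontal segments, where the endpoints in each family vary linearly with the index.

\section{Bundling Parallel Pieces}

Call an end of a piece {\em upward} or {\em downward}, according to the side on which it leaves its bar. We sweep a vertical line from left to right and list the pieces and bars that it meets. To have only two events per bar, we pretend that each piece continues along its bars to their tips.

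At the left tip of $p$ we insert a marker for $p$, with an interval of pieces of measure $\rho_p^-$ on each side. At the right tip we remove the marker, together with measure $\rho_p^+$ on each side. An insertion splits at most one interval of the list, and a removal splits at most two. Each interval that is removed is a {\em bundle}. The pieces of a bundle start on the same side of one bar, end on the same side of one bar, and have nothing else between them. All splits fall between strands, so a bundle is a union of strands.

\begin{Lemma}
There are $O(n)$ bundles. In $O(n\log n)$ time we can compute them, in an order that agrees with their bottom-to-top order on every vertical line.
\end{Lemma}
\begin{proof}
There are $O(n)$ insertions and splits. Consider a left tip with abscissa $x$. Its position in the list is the measure of the horizontal segments of $\A$ that pass below it, plus $2|x-x_q|$ for the pretended pieces of each bar $q$ that passes below it. Each family of segments and each bar contributes a piecewise linear function of $x$ with $O(1)$ breaks. An upward sweep with a prefix-sum tree therefore finds all positions in $O(n\log n)$ time.

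The list itself is a balanced tree. We also keep a master list, from which removed intervals are never deleted. It gives the required order.
\end{proof}

Write $w=w_\beta$ for the measure of a bundle $\beta$, and number its pieces $\beta(t)$, $0<t<w$, from the bottom up. Their limits $\beta(0)$ and $\beta(w)$ are the {\em bottom} and the {\em top}. Let $I(t)$ be the closed $x$-range of $\beta(t)$. As $t$ grows, $I(t)$ expands at unit speed at an upward end, and shrinks at unit speed at a downward end. So $\{(x,t):x\in I(t)\}$ is a trapezoid or a triangle.

Call a vertical line {\em ordinary} if it contains no terminal and no endpoint of a top or a bottom. An ordinary line meets a sequence of bars and bundles. Directly above a bar is a piece with an upward end on the line, and directly below it is a piece with a downward end on the line. A bundle that is not directly above a bar meets the line in its bottom. One that is not directly below a bar meets the line in its top. We record a consequence.

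\begin{Claim}\label{cl:below}
If $\beta(0)$ meets an ordinary line, then directly below it is either nothing or the top of a bundle $\gamma$. This $\gamma$ is the last bundle before $\beta$ whose top meets the line.
\end{Claim}

\begin{Lemma}\label{lem:parallel}
Suppose that the sketch is routable. In $\Sigma$, the piece $\beta(t)$ is the upward normal offset of $\beta(0)$ by $t$. If a point $z(t)$ moves with constant velocity of norm at most $1$ and keeps its abscissa in $I(t)$, then the signed vertical distance from $z(t)$ up to $\beta(t)$ does not decrease.
\end{Lemma}
\begin{proof}
Within one strand, the pieces are parallel by Theorem~\ref{thm:known}(a). Let $f\le g$ be the functions that bound two consecutive strands of $\beta$. They have the same endpoints, and no leaf lies between them. Where $f<g$, a convex arc of $f$ or a concave arc of $g$ would have struts that run through this empty gap, contrary to Theorem~\ref{thm:known}(b). So $g-f$ is convex wherever it is positive, and hence $f=g$.

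Let $F(x,t)$ be the height of $\beta(t)$. It is continuous on the trapezoid and satisfies $F_t=\sqrt{1+F_x^2}$ in its interior. For velocity $(v_1,v_2)$, the vertical distance has derivative $F_t+F_xv_1-v_2$, which is nonnegative by Cauchy--Schwarz. If the point follows a slanted side of the trapezoid, it moves horizontally and the distance is constant.
\end{proof}

\section{Testing Routability}

We process the bundles in order and maintain a function $s$, the {\em skyline}. Initially $s$ is the constant $\min_p y_p-W$, where $W=\sum_\beta w_\beta$. For a bundle $\beta$ we do the following.
\begin{enumerate}
\item Let $E$ be the closure of the region under $s$ over the interior of $I(0)$. At each upward end, add to $E$ the downward vertical ray from the endpoint of $\beta(0)$.
\item Let $E_t$ be the set of points within distance $t$ of $E$. For $x\in I(t)$, the {\em floor} $\ell_{\beta,t}(x)$ is the greatest height of $E_t$ at $x$.
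\item At each downward end, test that $\ell_{\beta,w}(x)\le y$, where $(x,y)$ is the endpoint of $\beta(w)$. Reject if a test fails.
\item Replace $s$ by $\ell_{\beta,w}$ on $I(w)$.
\end{enumerate}

We first describe the shape of the floors. We then show that the tests are correct, and that they can be carried out quickly.

\subsection{The shape of a floor}

An {\em arc} is now a horizontal segment or a part of an upper semicircle centered at a terminal, where radius zero is allowed. A {\em chain} is a function whose graph is a sequence of arcs, with consecutive arcs on different circles or lines. Each break between arcs must be of one of two kinds. At a {\em valley}, the graph is continuous and its slope does not decrease. At a {\em wall}, the graph jumps, and the higher arc ends at the leftmost or rightmost point of its circle.

\begin{Claim}\label{cl:chain}
Until a test fails, every floor $\ell_{\beta,t}$ is a chain. At an upward end it ends in the endpoint of $\beta(t)$, on a circle centered at the terminal of that bar. As $t$ grows, radii grow at unit speed. Arcs keep their order, never split, and only lose angular range.
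\end{Claim}
\begin{proof}
We use induction on the bundles, and begin with the upper boundary of $E$. By Claim~\ref{cl:below} it consists of stretches of earlier floors $\ell_{\gamma,w_\gamma}$ and of the initial line. An endpoint of a top is also an endpoint of the bottom directly above it, with one exception: the outermost upward bundle on one half of a bar, whose top ends at the tip. So stretches meet in the interior of $I(0)$ only at such tips.

Consider such a tip, on the bar of $r$. On one side is the floor of the outermost upward bundle, which ends at the tip on a circle about $r$. On the other side is the stretch that was read by the outermost downward bundle of the same half of the bar. That stretch has no circle about $r$, because these first appear in the upward bundles of $r$. By (G1) it is therefore continuous at the tip. Its height there is at most $y_r$, or the downward bundle would have failed its test. So the break is a wall or a valley.

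Next consider an upward end of $\beta$, on the bar of $r$. If $\beta$ is not innermost, the floor directly below ends in the endpoint of $\beta(0)$ by induction. If $\beta$ is innermost, this endpoint is $r$, and the added ray is an arc of radius zero. When the bar extends to both sides of $r$, the bundle $\beta$ is the first one above $r$, so it is innermost on both sides and $I(0)$ is a point. Otherwise, directly below $\beta(0)$ is the innermost downward bundle of $r$. Its test shows that the skyline next to $r$ has height at most $y_r$. Thus $E$ is bounded by a chain with the stated ends.

Now join each point of $\ell_{\beta,t}$ over the interior of $I(t)$ to a nearest point of $E$. That point is not a corner of a valley. Nor is it the corner at a downward end, which is too far away horizontally. So the joining segment is normal to an arc, and the floor consists of enlarged arcs. A disc of radius $t$ inside $E_t$ touches each of its boundary points, so every break is a valley or a wall.

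The joining segments do not cross. By convexity of the trapezoid, their intermediate points lie on the intermediate floors. Hence arcs keep their order, do not split, and only lose angular range. In particular, two arcs of one circle never become adjacent. Near an upward end, the nearest points lie on the end arc of $E$, so that arc persists.
\end{proof}

\subsection{Correctness}

\begin{Lemma}\label{lem:lower}
If the sketch is routable, then every floor $\ell_{\beta,t}$ lies on or below the piece $\beta(t)$ of $\Sigma$. In particular, no test fails.
\end{Lemma}
\begin{proof}
The lowest point of a leaf has a vertical strut, which crosses each piece at most once and so has length at most $W$. Thus the initial skyline is below $\Sigma$. By induction, Claim~\ref{cl:below} and Lemma~\ref{lem:same}, the set $E$ lies on or below $\beta(0)$. A point of $E_t$ over $I(t)$ is reached from $E$ in time $t$ at a constant speed of at most $1$, and the motion stays over the trapezoid. Lemma~\ref{lem:parallel} now applies.
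\end{proof}

\begin{Lemma}\label{lem:safe}
If the sketch is not rejected, then every cut is safe.
\end{Lemma}
\begin{proof}
At a downward end, take a point of $E_t$ with the abscissa of the endpoint of $\beta(t)$. Moving it horizontally by $w-t$ gives a point of $E_w$ at the abscissa that was tested. So $\ell_{\beta,t}$ ends no higher than the bar. Redraw each piece $\beta(t)$ as the graph of $\ell_{\beta,t}$, adding vertical segments at the walls and, at downward ends, up to the bar. By Claim~\ref{cl:chain}, every piece keeps its endpoints.

On an ordinary line, the redrawn pieces and the bars appear in the same order as in $\A$. Within a bundle this holds because $E_t$ lies in the interior of $E_{t'}$ for $t<t'$. Between consecutive bundles it holds by Claim~\ref{cl:below}. Next to a bar it holds because the adjacent pieces end on the bar.

Every terminal lies on a bar of positive length. So all but finitely many redrawn pieces pass each terminal on the same side as before, and almost every redrawn leaf is homotopic to its curve $c_i$. Moreover, the regions $R_\beta$ covered by the redrawn bundles are disjoint on ordinary lines.

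For a bundle $\beta$, let $\varphi(z)$ be the distance from $z$ to the union of $E$ and the vertical lines that bound $I(0)$ at downward ends. This function is $1$-Lipschitz and equals $t$ on the redrawn piece $\beta(t)$. So for any cut $pq$,
\[
\int_0^{w}\#\bigl(pq\cap\beta(t)\bigr)\,dt\ \le\ {\rm length}(pq\cap R_\beta).
\]
Sum over the bundles. The left sides add up to at least the flow of $pq$. Since $pq$ is not vertical, the right sides add up to at most $|pq|$.
\end{proof}

\subsection{Implementation and run-time analysis}\label{sec:impl}

Keep the arcs of the skyline in a balanced tree. Regard each circular arc as the top of a convex shape, bounded by its semicircle and two downward vertical rays. A break is the point where one shape passes under the next, so it can be computed in constant time. Each arc stores its radius, and the further growth after which its present neighbors would squeeze it out. Both numbers support lazy addition on subtrees, and each subtree stores the minimum of the second.

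To process $\beta$, split off the subtree over $I(0)$ and insert any arc of radius zero. The moving ends of $I(t)$ act as the neighbors of the two end arcs. Repeatedly delete the first arc to vanish and update its neighbors, until the total growth is $w$. By Claim~\ref{cl:chain} there are no other events. Then make the tests and join the subtree back. We leave a hole over $I(0)\setminus I(w)$, which by Claim~\ref{cl:below} is not read before it is written again.

Each bundle creates $O(1)$ arcs, and each arc is deleted once. So the total time is $O(n\log n)$. With Theorem~\ref{thm:known} and Lemmas~\ref{lem:lower} and~\ref{lem:safe}, this proves part 1 of Theorem~\ref{thm:main}.

For part 3, scaling the widths only scales $a_r,u_r,v_r$. So each further test costs $O(n\log n)$. The optimum $\theta$ is the least ratio of length to flow over the cuts of positive flow. Thus $\theta^2$ is a fraction with numerator $O(U^2)$ and denominator $O(\kin^2U^2)$. A binary search with $O(\log(\kin U))$ tests isolates it among all such fractions, and a continued fraction expansion recovers it.

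\section{Shortest Thick Paths}

Assume that the sketch is routable. By Lemma~\ref{lem:parallel} it suffices to find the middle piece $m_\beta=\beta(w/2)$ of each bundle of $\Sigma$. From now on, the {\em floor} of $\beta$ means $\ell_{\beta,w/2}$. Running the previous section upside down gives a {\em ceiling}. The piece $m_\beta$ lies between the two.

\begin{Lemma}\label{lem:contact}
Every concave arc of $m_\beta$ lies on the floor, and every convex arc lies on the ceiling.
\end{Lemma}
\begin{proof}
Let $z$ be an interior point of a concave arc with center $p$. The strut $pz$ points upward and is normal to the leaves that it meets. So it passes through bundles $\gamma_1,\dots,\gamma_j=\beta$, each from the bottom toward the top. Let $z_i$ be the point where it enters $\gamma_i$. After moving $z$ slightly, we may assume that $z_2,\dots,z_j$ lie on ordinary lines.

The strut starts in the half-disc of $p$, whose leaves turn on the bar of $p$. Hence $\gamma_1$ has an upward end at $z_1=p$, and $z_1$ belongs to the set $E$ of $\gamma_1$. Suppose that $z_i$ belongs to the set $E$ of $\gamma_i$, with $i<j$. Then $z_{i+1}$ belongs to its set $E_w$. Also $\gamma_i$ is directly below $\gamma_{i+1}$ at this point, so $z_{i+1}$ belongs to the set $E$ of $\gamma_{i+1}$.

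It follows that $z\in E_{w/2}$ for $\beta$, and by Lemma~\ref{lem:lower} the point $z$ is on the floor. The ceiling is symmetric.
\end{proof}

A circular arc of the floor or ceiling is a {\em contact} of $\beta$ if it overlaps $m_\beta$ in positive length. Take any set of floor and ceiling arcs that includes all contacts. These arcs bound an $x$-monotone corridor, in which $m_\beta$ is locally shortest by Lemma~\ref{lem:contact}. So $m_\beta$ is the shortest path in the corridor between its known endpoints. Given the arcs in order, the funnel algorithm for curved polygons finds it in linear time~\cite{MS}.

The floors can have $\Theta(n^2)$ arcs in total, so we must avoid looking at most of them. We adapt the shielding technique of~\cite{EKL}, applying it to the history of the skyline instead of the plane. We describe floors only, and treat ceilings in the same way.

During the algorithm of Section~\ref{sec:impl}, keep a {\em record} for each circular arc. It holds the center of the arc, and describes its two neighbors relative to its radius. So the record and the current radius determine the arc and its endpoints. We start a new record whenever the arc or a neighbor is created, split, deleted or joined. There are $O(n)$ records. A master list orders them all, consistently with the skyline at every moment.

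Draw a {\em chart} with a column for each record, in this order, and a row for each bundle, from the bottom up. A record is a vertical segment that covers the rows of the bundles at whose half-way moment it exists. A bundle is a horizontal segment that reaches just past the first and last records of its floor, with its two endpoints in columns of their own. A record crosses a bundle exactly when its arc belongs to that floor.

\begin{Claim}\label{cl:prefix}
Among the bundles that a record crosses, those for which it is a contact come first. The total number of contacts is $O(\kout+n)$.
\end{Claim}
\begin{proof}
Follow a point of a contact backward along its radius. By Claim~\ref{cl:chain} it stays on the arc throughout the earlier life of the record. Consider its vertical distance below the corresponding piece of $\Sigma$. This is nonnegative by Lemma~\ref{lem:lower}. Going forward, it does not decrease within a bundle, by Lemma~\ref{lem:parallel}, or from one bundle to the next above it. It is zero at the end, so it is zero throughout. This proves the first statement.

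Each arc of $m_\beta$ lies on a single arc of the floor or ceiling, because consecutive arcs of a chain lie on different circles. Each $m_\beta$ is parallel to a piece of one of the $n$ leaves at distance $h_i/2$ from $\sigma_i$. These pieces have $O(\kout+n)$ arcs in total.
\end{proof}

We route the bundles in uniformly random order. The {\em live part} of a record is initially its whole segment.

\medskip
\noindent{\bf Routing $\beta$ with shielding}
\begin{enumerate}
\item In both charts, list from left to right the records whose live parts cross $\beta$, with their radii.
\item Find the shortest path in the corridor that these arcs bound.
\item For each listed record that is not a contact, cut off its live part at the row of $\beta$, discarding the part above.
\end{enumerate}
By Claim~\ref{cl:prefix} no contact is ever discarded. So step 2 returns $m_\beta$.

\begin{Claim}
Routing all bundles takes $O(n\log n+\kout)$ expected time.
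\end{Claim}
\begin{proof}
We maintain a subdivision of the chart into rectangles. Its horizontal edges are the routed bundles. Its vertical edges are {\em fences}. To get them, extend each live part, and each endpoint of each bundle, up and down to the nearest routed bundle. A live part that already ends on a routed bundle is not extended there. Fences lie in distinct columns, so a rectangle has at most two neighbors on each side.

We walk along $\beta$ from the fence of its left endpoint, in constant time per fence crossed. After routing $\beta$, we split the rectangles visited. We cut back every fence crossed, except those of contacts, and merge the rectangles on the two sides of the removed part. By Claim~\ref{cl:prefix} the removed part crosses no routed bundle. So the update also takes constant time per fence.

Crossings at contacts number $O(\kout+n)$. For any other crossing, consider the bundles that meet the same column on the same side of the origin of the fence, and for which it is not a contact. Order them by distance from that origin. The $j$th is crossed only if it is routed before the preceding $j-1$, which has probability $1/j$. So each of the $O(n)$ fences has $O(\log n)$ such crossings in expectation.

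It remains to find the radii. Let $\Phi(c,j)$ be the total measure of the bundles below row $j$ that cover column $c$. The radius of the record in column $c$, in the floor of the bundle $\beta$ in row $j$, is $\Phi(c,j)+w_\beta/2$ plus a constant that depends only on the record. One sweep of the chart gives these constants, and the value of $\Phi$ at the left endpoint of each bundle, in $O(n\log n)$ time.

No bundle has an endpoint inside a rectangle. So the change of $\Phi$ across a rectangle is the same in all its rows, and we store it with the rectangle. Across a fence, $\Phi$ changes only if the fence belongs to an endpoint of a lower bundle, and then by the measure of that bundle. Thus the walk keeps track of $\Phi$ in constant time per step. The stored changes are copied when rectangles split. When rectangles merge, their changes are added, together with the change across the removed fence.
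\end{proof}

Finally we unbundle. For each wire, follow its leaf at distance $h_i/2$, starting on the bar of one of its terminals. Each piece of this leaf is an offset of some $m_\beta$. At each turning point, a binary search on the other side of the bar finds the next bundle and offset. An arc contains at most two turning points, so this takes $O((\kout+n)\log n)$ time in all. Offsetting the leaf inward by $h_i/2$, between its two half-discs, gives $\sigma_i$. This proves part 2 of Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}

Euclidean routability can be tested as fast as routability under polygonal wiring rules. Shortest thick wires can be found in time near-linear in the input and output, as thin ones can. The number of directions of the cuts plays no role, because one horizontal sweep finds a decomposition on which a single wavefront suffices.

Three questions remain. Our bound for the largest scale factor depends on the bit length of the input; is there a near-linear bound for real coordinates? Can the shielding step be made deterministic without losing time? And do the bounds extend to polygonal obstacles?

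\end{document}
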